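\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{reductive}}
\newtheorem*{thmC}{Theorem \ref{aut}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cb}{\mathbf C}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mf}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\zf}{\mathfrak z}
\newcommand{\ef}{\mathfrak e}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\GL}{\operatorname{GL}}
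\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\git}{/\!\!/}

\begin{document}
\title{Fibre Lie algebras of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fibre Lie algebra of a hypersurface singularity $D$ is the quotient $T(D)/\mf T(D)$ of its Lie algebroid of tangential derivations. K\"allstr\"om and Tadesse asked which Lie algebras arise in this way. We prove that, up to a commutative direct summand, they are exactly the Lie algebras of linear algebraic groups, and that free divisors suffice. The summand can be neither omitted nor bounded. We also characterise the reductive fibre Lie algebras of free divisors, and show that every linear algebraic group is the full group of projective symmetries of a free hypersurface.
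\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(\Oc_n,\mf)$ be the ring of convergent complex power series in $n$ variables and $T_n$ its module of derivations. The derivations that preserve a proper ideal $I\subset\Oc_n$ form a Lie algebroid $T(I)$. After a smooth factor has been split off \cite{rossi} we have $T(I)\subset\mf T_n$, and then
\[
\g(I)=T(I)/\mf T(I)
\]
is a finite-dimensional Lie algebra, the {\it fibre Lie algebra} of $I$. When $I$ is the ideal of a hypersurface $D$ we write $T(D)$ and $\g(D)$, and $D$ is a {\it free divisor} if $T(D)$ is free over $\Oc_n$ \cite{saito}. Granger and Schulze \cite{gs-initial} studied $\g(D)$ under the name of initial logarithmic Lie algebra. K\"allstr\"om and Tadesse \cite{kt} showed that it governs the Hilbert series of $T(D)$-modules, and ended their paper by asking which Lie algebras are of the form $\g(D)$.

The known results point to strong restrictions. The Lie algebra $\g(D)$ is solvable for free divisors with $n\leq3$ \cite[Prop.~6.2]{gs-formal} and for isolated singularities of order at least $3$ \cite{gs-initial}, and the latter result is extended to complete intersections in \cite{kt}. Linear free divisors supply many examples \cite{bm,gms,dp}, but their Lie algebras must have a representation with an open orbit and finite generic stabilisers, which is a rare property. Our main result is that only one restriction survives the addition of a commutative summand. Say that a Lie algebra is {\it algebraic} if it is isomorphic to the Lie algebra of a complex linear algebraic group, and let $\Cb^k$ denote the commutative Lie algebra of dimension $k$.

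\begin{thmA}
The following are equivalent for a finite-dimensional complex Lie algebra $\g$:
\begin{enumerate}
\item $\g$ is algebraic.
\item For some $k\geq0$, $\g\oplus\Cb^k$ is the fibre Lie algebra of an ideal.
\item For some $k\geq0$, $\g\oplus\Cb^k$ is the fibre Lie algebra of a hypersurface.
\item For all large $k$, $\g\oplus\Cb^k$ is the fibre Lie algebra of a free divisor defined by a polynomial.
\end{enumerate}
If $\g$ is the Lie algebra of a closed subgroup of $\GL_m$, then in {\rm(4)} it suffices that $\dim\g+k\geq(m+2)(m+3)$.
\end{thmA}

The theorem applies, for instance, to every nilpotent and every perfect Lie algebra. It is natural to work modulo commutative summands, since multiplying the equation of $D$ by a new variable replaces $\g(D)$ by $\g(D)\oplus\Cb$. Moreover, the summand is needed. A non-zero semi-simple Lie algebra is never of the form $\g(D)$ (Prop.~\ref{bounds}), and $\ef_8^{\oplus r}\oplus\Cb^k$ is of this form if and only if $k\geq8r$ (Ex.~\ref{e8}). We do not determine the least $k$ for a general $\g$, but for free divisors and reductive Lie algebras there is an exact criterion.

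\begin{thmB}
Let $\sfr\neq0$ be a semi-simple Lie algebra and $k\geq0$. Then $\sfr\oplus\Cb^k$ is the fibre Lie algebra of a free divisor if and only if there exists an $\sfr$-module of dimension $\dim\sfr+k$ in which the vectors with non-zero stabiliser form a set of codimension at least $2$.
\end{thmB}

There is also a global statement. It needs no additional factor and includes disconnected groups.

\begin{thmC}
For every complex linear algebraic group $G$ there exists a hypersurface $X$ in a projective space $\Pb^l$ such that the cone over $X$ is a free divisor and
\[
\{\gamma\in\PGL_{l+1}\mid\gamma X=X\}\cong G .
\]
\end{thmC}

It is not hard to find a hypersurface $D$ that is preserved by a given group $G$. The difficulty is to control the remaining generators of $T(D)$: they must be as few as possible, and modulo $\mf T(D)$ they must commute with each other and with $\Lie G$. We obtain $D$ as the inverse image of a plane curve under a chain of polynomial maps
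\[
V\longrightarrow\Cb^c\longrightarrow\Cb^{c-1}\longrightarrow\cdots\longrightarrow\Cb^2,
\]
where $V$ is a $G$-module and the first map is given by invariants. The pull-back of free divisors is the subject of the work of Buchweitz and Pike \cite{bp}, which is the closest to ours. They treat maps $\Cb^{n+1}\to\Cb^n$ and quotient maps of coregular representations of reductive groups, under the hypothesis that the tangential derivations of the divisor can be lifted. Free curves formed by members of a pencil, as in \cite{valles}, are a related construction. We choose each map $p$ so that the obstruction to lifting is supported on $p^{-1}(0)$. It then vanishes for all derivations of sufficiently high order, and the same estimate of orders makes the brackets vanish in the fibre. This works for all groups, and does not require that the ring of invariants be finitely generated.

In Section~\ref{sec-alg} we fix notation and prove that fibre Lie algebras are algebraic. Section~\ref{sec-lift} contains the lifting argument (Prop.~\ref{lift}) and the construction of the two kinds of maps in the chain. Theorems~\ref{main} and~\ref{aut} are proved in Section~\ref{sec-real}. Section~\ref{sec-red} treats reductive Lie algebras, and ends with examples and a remark on Hilbert series.

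\section{Tangential Lie algebroids and algebraic Lie algebras}\label{sec-alg}
\subsection{Tangential Lie algebroids}
The maximal ideal of $\Oc_n$ is denoted $\mf$ for every $n$, and $E=\sum x_i\partial_{x_i}$ is the Euler derivation. For a vector space $V$ we write $\Oc_V$ and $T_V$ for the germs of functions and derivations at $0$. The notation $\g(I)$ always presupposes that $T(I)\subset\mf T_n$.

We have $[\mf^aT_n,\mf^bT_n]\subset\mf^{a+b-1}T_n$. If $F\subset T_n$ is a submodule and $a$ is a positive integer, the Artin--Rees lemma gives
\begin{equation}\label{AR}
F\cap\mf^MT_n\subset\mf^aF,\qquad M\gg1 .
\end{equation}

A derivation preserves a principal ideal $(f)$ if and only if it preserves $(f_i)$ for each irreducible factor $f_i$ of $f$. Hence $T(D)$ does not depend on the equation of $D$, reduced or not, and $T(D')\subset T(D)$ when $D\subset D'$. For an algebraic hypersurface $D\subset\Cb^n$, the module $T(D)$ and the word ``free'' refer to the germ at $0$. By flatness, $T(D)$ is then generated by polynomial derivations.

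We use Saito's criterion \cite[(1.8)]{saito}: elements $\delta_1,\dots,\delta_n\in T(D)$ form a basis if and only if $\det(\delta_i(x_j))$ is a reduced equation of $D$. Every plane curve is free \cite[(1.7)]{saito}.

If $D=\{f=0\}\subset\Cb^n$ and $D'=\{zf=0\}\subset\Cb^{n+1}$, then $T(D')=\Oc_{n+1}T(D)\oplus\Oc_{n+1}z\partial_z$. Therefore $D'$ is free if $D$ is free, and
\begin{equation}\label{stab}
\g(D')\cong\g(D)\oplus\Cb .
\end{equation}

\subsection{Algebraic Lie algebras}
We refer to \cite{borel} for the standard facts about algebraic groups and their Lie algebras in characteristic $0$.

\begin{proposition}\label{algebraic}
Every fibre Lie algebra $\g(I)$ is algebraic.
\end{proposition}

The main step, that the jets of $T(I)$ form an algebraic Lie algebra, is known for hypersurfaces \cite[Lem.~1]{schulze}. We include a proof for arbitrary ideals.

\begin{proof}
By \eqref{AR} there exists $r\geq2$ such that $T(I)\cap\mf^rT_n\subset\mf T(I)$. Let $I=(f_1,\dots,f_l)$ and consider the $\Oc_n$-linear map
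\[
\lambda:T_n\to(\Oc_n/I)^l,\qquad\delta\mapsto(\delta(f_1),\dots,\delta(f_l)),
\]
whose kernel is $T(I)$. By the Artin--Rees lemma there exists $s\geq r$ such that $\lambda(T_n)\cap\mf^s(\Oc_n/I)^l\subset\lambda(\mf^rT_n)$. Hence
\begin{equation}\label{approx}
\delta(I)\subset I+\mf^s\quad\Longrightarrow\quad\delta\in T(I)+\mf^rT_n .
\end{equation}
The stabiliser of the ideal $(I+\mf^s)/\mf^s$ in $\Aut(\Oc_n/\mf^s)$ is an algebraic group. Its Lie algebra consists of the classes of the $\delta\in\mf T_n$ with $\delta(I)\subset I+\mf^s$. Let $H$ be the identity component of the image of this group in $\Aut(\Oc_n/\mf^r)$. By \eqref{approx},
\[
\Lie H=T(I)/(T(I)\cap\mf^rT_n).
\]
The image $\af$ of $\mf T(I)$ is an ideal in $\Lie H$. Since $\mf T(I)\subset\mf^2T_n$, it consists of nilpotent endomorphisms of $\Oc_n/\mf^r$. Therefore $\exp\af$ is a closed normal subgroup of $H$ with Lie algebra $\af$, and $\g(I)=\Lie(H/\exp\af)$.
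\end{proof}

\begin{lemma}\label{cancel}
If $\g\oplus\Cb^k$ is algebraic, then $\g$ is algebraic.
\end{lemma}
\begin{proof}
Let $H$ be a connected linear algebraic group with Lie algebra $\hf=\g\oplus\Cb^k$. Let $\zf$ be the centre of $\hf$ and put $\zf_0=\zf\cap[\hf,\hf]$. Then $\zf_0\subset\zf$ are the Lie algebras of closed connected central subgroups, each of which is the product of a torus and a vector group. Hence $\zf=\zf_0\oplus\zf'$, where $\zf'$ is the Lie algebra of a closed central subgroup.

Select a subspace $\hf_0\supset[\hf,\hf]$ that is complementary to $\zf'$ in $\hf$. It is an ideal, and it is algebraic since $\hf_0\cong\hf/\zf'$. As $\hf_0\cap\zf=\zf_0$, we have $\hf=\hf_0\oplus\zf''$ for every complement $\zf''$ of $\zf_0$ in $\zf$. We can take $\zf''\supset\Cb^k$. Then $\g\cong\hf_0\oplus(\zf''/\Cb^k)$, which is algebraic.
\end{proof}

\section{Lifting of derivations}\label{sec-lift}
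\subsection{Admissible maps}
Let $p=(p_1,\dots,p_c):\Cb^n\to\Cb^c$ be a dominant map whose components are homogeneous polynomials of a common degree $e>0$, and let $u_1,\dots,u_c$ be the coordinates of the target. A {\it lift} of a derivation $\eta$ on the target is a derivation $\tilde\eta$ on the source with $dp(\tilde\eta)=\eta\circ p$, that is, $\tilde\eta(p_j)=\eta(u_j)\circ p$ for all $j$. For example, $E/e$ is a lift of $E$. Put
\[
T_p=\{\delta\in T_n\mid\delta(p_1)=\dots=\delta(p_c)=0\}.
\]
When $T_p\subset\mf T_n$, the quotient $T_p/\mf T_p$ is a Lie algebra.

\begin{definition}\label{admissible}
The map $p$ is {\it admissible} if:
\begin{enumerate}
\item The inverse image of every algebraic subset of codimension $\geq2$ has codimension $\geq2$.
\item There exists a conical hypersurface $\Delta\subset\Cb^c$ such that every polynomial derivation tangent to $\Delta$ has a holomorphic lift near each point of $\Cb^n\setminus p^{-1}(0)$.
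\end{enumerate}
We then call $\Delta$ a {\it discriminant} of $p$.
\end{definition}

Notice that (2) requires nothing along $p^{-1}(0)$, and that any larger conical hypersurface is again a discriminant.

\begin{proposition}\label{lift}
Let $p$ be an admissible map with discriminant $\Delta$, such that $T_p\subset\mf T_n$, and let $N\geq2$. There exists an integer $M\geq2$ with the following property. Let $B\supset\Delta$ be an algebraic free divisor such that $T(B)$ has a basis $\eta_1,\dots,\eta_c$, each member of which either belongs to $\mf^MT_c$ or equals $E$. Put $D=p^{-1}(B)$.
\begin{enumerate}
\item The $\eta_i$ have lifts $\tilde\eta_i$, belonging to $\mf^NT_n$ or equal to $E/e$, respectively, and
\[
T(D)=T_p\oplus\Oc_n\tilde\eta_1\oplus\dots\oplus\Oc_n\tilde\eta_c .
\]
\item If all $\eta_i$ belong to $\mf^MT_c$, then $\g(D)\cong(T_p/\mf T_p)\oplus\g(B)$ as Lie algebras.
\end{enumerate}
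\end{proposition}

Once the lifts are known to exist, the decomposition in (1) is that of \cite[\S3]{bp}.

\begin{proof}
After increasing $N$ we can assume, by \eqref{AR}, that
\begin{equation}\label{vert}
T_p\cap\mf^NT_n\subset\mf T_p .
\end{equation}

(1): Let $Q$ be the cokernel of $dp:\Cb[x]^n\to\Cb[x]^c$, and let $\zeta_1,\dots,\zeta_l$ be polynomial derivations tangent to $\Delta$ that generate $T(\Delta)$. By Definition~\ref{admissible}, (2), and the faithful flatness of analytic over algebraic local rings, the class of $\zeta_j\circ p$ in $Q$ is supported on $p^{-1}(0)$. Hence there exists an integer $a$ such that $(p_1,\dots,p_c)^a$ kills all these classes. In other words, $u^\alpha\zeta_j$ has a lift when $|\alpha|=a$.

An element of $\mf^{a+N}T(\Delta)$ is a sum of terms $bu^\alpha\zeta_j$ with $|\alpha|=a$ and $b\in\mf^N$. As $b\circ p\in\mf^N$, it has a lift in $\mf^NT_n$. Select $M\geq 2$ such that
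\[
T(\Delta)\cap\mf^MT_c\subset\mf^{a+N}T(\Delta).
\]
Since $T(B)\subset T(\Delta)$, the lifts $\tilde\eta_i$ exist.

Let $b$ be a reduced equation of $B$. The $\tilde\eta_i$ and the elements of $T_p$ preserve the ideal $(b\circ p)$, so they belong to $T(D)$. Conversely, let $\delta\in T(D)$. The determinant of the vectors $\eta_i\circ p$ is a unit times $b\circ p\neq0$, so
\[
dp(\delta)=\sum a_i\,(\eta_i\circ p)
\]
for unique meromorphic germs $a_i$, which are holomorphic outside $D$. Let $x\in D$ be a point close to $0$ such that $B$ is smooth at $p(x)$, and take local coordinates $v_1=b,v_2,\dots,v_c$ at $p(x)$. Near that point the $\eta_i$ generate the same module as $v_1\partial_{v_1},\partial_{v_2},\dots,\partial_{v_c}$. Since $\delta(v_1\circ p)\in(v_1\circ p)$, the $a_i$ are holomorphic at $x$. The remaining set $p^{-1}(\Sing B)$ has codimension $\geq2$, so $a_i\in\Oc_n$. Then $\delta-\sum a_i\tilde\eta_i\in T_p$, and the sum is direct because the $a_i$ are unique.

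(2): Write $[\eta_i,\eta_j]=\sum_lc_{ij}^l\eta_l$, and let $\xi\in T_p$. The bracket of two lifts is a lift of the bracket, and $T_p$ consists of the lifts of $0$. Therefore the derivations
\[
[\xi,\tilde\eta_i]\qquad\text{and}\qquad[\tilde\eta_i,\tilde\eta_j]-\sum_l(c_{ij}^l\circ p)\,\tilde\eta_l
\]
belong to $T_p$. They also belong to $\mf^NT_n$, since $\xi\in\mf T_n$ and all $\tilde\eta_l\in\mf^NT_n$. By \eqref{vert} they vanish in $\g(D)$. Thus the classes of the $\tilde\eta_i$ commute with $T_p/\mf T_p$ and have the structure constants $c_{ij}^l(0)$ of $\g(B)$. Together with (1) this proves the assertion.
\end{proof}

\subsection{Commutative fibre Lie algebras}
We next construct the divisors $B$ that Proposition~\ref{lift} asks for.

\begin{proposition}\label{base}
Let $\Delta\subset\Cb^n$ be a conical hypersurface, where $n\geq2$, and let $N\geq2$. There exist algebraic free divisors $B$ and $B'$, both containing $\Delta$, such that:
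\begin{enumerate}
\item $T(B)\subset\mf^NT_n$ and $\g(B)\cong\Cb^n$.
\item $B'$ is a cone, and $T(B')$ has a basis consisting of $E$ and $n-1$ elements of $\mf^NT_n$.
\end{enumerate}
\end{proposition}

The proof is by induction over $n$, using a map that sends the singular locus of the given hypersurface to the origin.

\begin{lemma}\label{curves}
Let $f$ be a reduced homogeneous polynomial of degree $e\geq2$ in $n\geq3$ variables. There exists an admissible map $p:\Cb^n\to\Cb^{n-1}$ with $p_1=f$, such that $T_p=\Oc_nw$ for some non-zero $w\in\mf^{e-1}T_n$.
\end{lemma}
\begin{proof}
The set $Z=\{df=0\}$ has codimension $\geq2$. Let $W$ be the vector space spanned by the polynomials $x_i\partial_{x_j}(f)$. Its elements have degree $e$ and vanish on $Z$, and $f\in W$.

The differentials of the elements of $W$ span the cotangent space at each point $x\notin Z$. To see this, let $g$ be a partial derivative of $f$ with $g(x)\neq0$, and let $\ell$ be a linear form such that $d(\ell g)$ vanishes at $x$. Contraction with $E$ gives $\ell(x)=0$. Hence $g(x)d\ell=0$, so $\ell=0$. Thus $\ell\mapsto d(\ell g)(x)$ is bijective.

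It follows that the vector bundle $\Omega^1/\Oc\,df$ on $\Cb^n\setminus Z$, of rank $n-1$, is generated by $W$. Let $p_2,\dots,p_{n-1}$ be general elements of $W$. By the Bertini theorem for degeneracy loci \cite[Lem.~5.2]{eh}, the subscheme $\Sigma\subset\Cb^n\setminus Z$ where the corresponding $n-2$ sections are dependent is either empty, or generically reduced of pure codimension $2$.

Put $p=(f,p_2,\dots,p_{n-1})$, so that $Z\subset p^{-1}(0)$. Let $J\subset\Cb[x]$ be the ideal of maximal minors of $dp$. Outside $Z$ it is the ideal of $\Sigma$. Hence $p$ is a submersion outside a set of codimension $\geq2$, so it is dominant and satisfies Definition~\ref{admissible}, (1). The minors have no common factor. Therefore the kernel of $dp$ is generated by the derivation $w$ whose coefficients are the signed minors, and $w\in\mf^{e-1}T_n$. We get an exact sequence
\[
0\to\Cb[x]\xrightarrow{\ w\ }\Cb[x]^n\xrightarrow{\ dp\ }\Cb[x]^{n-1}\to Q\to0 ,
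\]
and $T_p=\Oc_nw$ by flatness.

By the Auslander--Buchsbaum formula the associated primes of $Q$ have height $\leq2$. Since $JQ=0$, the associated points outside $Z$ are among the generic points of the components $\Sigma_i$ of $\Sigma$. At such a point $J$ generates the maximal ideal, so the stalk of $Q$ equals its fibre. Consequently, an element of $Q$ is supported on $Z$ provided that, for each $i$, it vanishes in the fibre of $Q$ at a general point of $\Sigma_i$. It therefore suffices to find $\Delta$ such that every polynomial derivation $\eta$ tangent to $\Delta$ satisfies
\begin{equation}\label{pointwise}
\eta(p(x))\in\operatorname{Im}dp_x\qquad\text{for general }x\in\Sigma_i .
\end{equation}

The closure $\Delta_i$ of $p(\Sigma_i)$ is an irreducible cone of dimension $\leq n-2$. Select non-zero homogeneous generators of the ideal of each $\Delta_i$, and let $\Delta$ be defined by the product of $u_1$ and all these generators. A derivation $\eta$ tangent to $\Delta$ preserves the principal ideal of each generator, so it is tangent to each $\Delta_i$. By generic smoothness, $dp_x$ maps the tangent space of $\Sigma_i$ onto that of $\Delta_i$ when $x\in\Sigma_i$ is general. This gives \eqref{pointwise}.
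\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
First let $n=2$, with coordinates $x,y$. Let $B$ be the union of $\Delta$, the lines $y=ax$, and the parabolas $y=ax^2$, where $a=1,\dots,N+1$. If $\delta\in T(B)$, then $x\delta(y)-y\delta(x)$ vanishes on the lines and $x\delta(y)-2y\delta(x)$ vanishes on the parabolas. Both functions therefore belong to $\mf^{N+1}$. Hence so do $x\delta(y)$ and $y\delta(x)$, so that $\delta\in\mf^NT_2$. Since $N\geq2$, long iterated brackets in $T(B)$ have high order, so $\g(B)$ is nilpotent by \eqref{AR}. It is of dimension $2$, hence commutative.

For $B'$ take a union of more than $N$ lines through $0$ that contains $\Delta$, with reduced homogeneous equation $b$. By Saito's criterion, $E$ and $\partial_x(b)\partial_y-\partial_y(b)\partial_x$ form a basis of $T(B')$.

Now let $n\geq3$. Let $f$ be a reduced homogeneous polynomial of degree $>N$ that vanishes on $\Delta$, and let $p$ be as in Lemma~\ref{curves}. Let $\Delta'\subset\Cb^{n-1}$ be a discriminant of $p$ that contains $\{u_1=0\}$, and let $M$ be given by Proposition~\ref{lift}. By induction there are free divisors containing $\Delta'$ that satisfy (1) and (2), respectively, with $M$ in place of $N$. Their inverse images contain $\{f=0\}\supset\Delta$. Since $T_p=\Oc_nw\subset\mf^NT_n$, Proposition~\ref{lift} shows that they have the required properties.
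\end{proof}

\subsection{Maps given by invariants}
For a closed subgroup $G\subset\GL(V)$, let $T_G\subset T_V$ be the module of derivations that kill the ring of invariants $\Cb[V]^G$. This ring need not be finitely generated.

\begin{proposition}\label{invariants}
Let $h_1,\dots,h_r\in\Cb[V]^G$ be non-zero homogeneous polynomials of positive degree whose common zero set has codimension $\geq2$, and put $V_j=\{h_j\neq0\}$. Assume that for each $j$ there is a surjective morphism $\pi_j:V_j\to Y_j$ onto a smooth quasi-affine variety, such that $\pi_j^*\Cb[Y_j]=\Cb[V_j]^G$ and:
\begin{enumerate}
\item[(a)] The inverse image of every closed subset of codimension $\geq2$ has codimension $\geq2$.
\item[(b)] The set $\Gamma_j$ of critical values of $\pi_j$ is empty or a hypersurface. For each $v\in V_j$, every germ of a holomorphic vector field at $\pi_j(v)$ that is tangent to $\Gamma_j$ has a lift near $v$.
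\end{enumerate}
Let $c$ be the transcendence degree of $\Cb[V]^G$. Then there exists an admissible map $p:V\to\Cb^c$ with $G$-invariant components, such that $T_p=T_G$. The image under $p$ of the zero set of a non-zero invariant is not dense.
\end{proposition}
\begin{proof}
Since $\Cb[V_j]^G=\Cb[V]^G[1/h_j]$, we have $\dim Y_j=c$. Select finitely many regular functions $y_{jl}$ that separate the points of $Y_j$. For large $a$, the products $h_j^a\pi_j^*(y_{jl})$ are invariant polynomials that are divisible by $h_j$, and the same is true of their homogeneous components. Take all the non-zero components, together with the $h_j$, and raise them to powers so that they get the same degree. This gives a map $\varphi:V\to\Cb^R$ that vanishes outside $\bigcup V_j$.

The restriction of $\varphi$ to $V_j$ factors through a morphism $Y_j\to\Cb^R$. This morphism has finite fibres, since the value of $\varphi$ leaves only finitely many possibilities for the values of the $y_{jl}$. Hence the closure of $\varphi(V)$ is a cone of dimension $c$. Let $\lambda:\Cb^R\to\Cb^c$ be a linear map that is finite on this cone, and put $p=\lambda\circ\varphi$. Then
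\[
p|_{V_j}=q_j\circ\pi_j,
\]
where $q_j:Y_j\to\Cb^c$ has finite fibres. The last assertion follows from this. Using (a), so does Definition~\ref{admissible}, (1). Every invariant is algebraic over $\Cb(p_1,\dots,p_c)$, which gives $T_p=T_G$.

The critical values of $p$ form a cone that is not Zariski dense. Let $\Delta$ be a conical hypersurface containing it. Then $q_j^{-1}(\Delta)$ contains $\Gamma_j$, and since $\pi_j$ is surjective it also contains the critical points of $q_j$. A polynomial derivation $\eta$ tangent to $\Delta$ thus has a unique lift $\eta_j$ to $Y_j\setminus q_j^{-1}(\Delta)$.

Each component of $q_j^{-1}(\Delta)$ dominates a component of $\Delta$. Near a general point of it there are therefore holomorphic coordinates $t_i$ on the source and $v_i$ on the target in which
\[
q_j(t_1,\dots,t_c)=(t_1^m,t_2,\dots,t_c),\qquad\Delta=\{v_1=0\}.
\]
Here $v_1\partial_{v_1}$ lifts to $t_1\partial_{t_1}/m$, and $\partial_{v_i}$ lifts to $\partial_{t_i}$ for $i\geq2$. Hence $\eta_j$ is regular in codimension $1$, and therefore on all of $Y_j$, and it is tangent to each component of $q_j^{-1}(\Delta)$. In particular it is tangent to $\Gamma_j$, so by (b) it lifts near each point of $V_j$. As the $V_j$ cover $V\setminus p^{-1}(0)$, the map $p$ is admissible.
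\end{proof}

\section{Free divisors with given symmetries}\label{sec-real}
\subsection{Fibre Lie algebras}

\begin{theorem}\label{main}
The following are equivalent for a finite-dimensional complex Lie algebra $\g$:
\begin{enumerate}
\item $\g$ is algebraic.
\item For some $k\geq0$, $\g\oplus\Cb^k$ is the fibre Lie algebra of an ideal.
\item For some $k\geq0$, $\g\oplus\Cb^k$ is the fibre Lie algebra of a hypersurface.
\item For all large $k$, $\g\oplus\Cb^k$ is the fibre Lie algebra of a free divisor defined by a polynomial.
\end{enumerate}
If $\g$ is the Lie algebra of a closed subgroup of $\GL_m$, then in {\rm(4)} it suffices that $\dim\g+k\geq(m+2)(m+3)$.
\end{theorem}

We need a representation to which Proposition~\ref{invariants} applies. The first lemma is standard.

\begin{lemma}\label{observable}
A closed subgroup $G\subset\GL_m$ has a closed embedding in $\SL_n$, where $n=m+2$, such that $\SL_n/G$ is quasi-affine.
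\end{lemma}
\begin{proof}
By Chevalley's theorem, $G$ is the stabiliser of a line $\Cb v$ in a $\GL_m$-module $U$. Let $\chi$ be its character on this line. The group $L=\GL_m\times\Cb^*$ acts on $U$, the second factor by scalars, and $g\mapsto(g,\chi(g)^{-1})$ identifies $G$ with the stabiliser of $v$ in $L$. Embed $L$ in $\SL_n$ by $(a,t)\mapsto\operatorname{diag}(a,t,(t\det a)^{-1})$. Since $L$ is reductive, $\SL_n\times^LU$ is affine. The orbit of the class of $(1,v)$ is locally closed and isomorphic to $\SL_n/G$.
\end{proof}

Fix such an embedding and a finite-dimensional $G$-module $W$, and put
\[
V=M_{n,n+1}\oplus W,
\]
where $G$ acts on the $n\times(n+1)$-matrices by left multiplication. For $G=\SL_n$ and $W=0$ this is the representation used for castling in \cite{gms,bp}. Let $d_1,\dots,d_{n+1}$ be the maximal minors and put $V_j=\{d_j\neq0\}$. We identify $\g=\Lie G$ with the corresponding Lie algebra of linear derivations on $V$.

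\begin{lemma}\label{matrices}
The invariants $d_j$ satisfy the assumptions of Proposition~\ref{invariants}, with $c=\dim V-\dim G\geq2$. The invariants of $G$ separate its orbits in $\bigcup V_j$, and $T_G$ is freely generated by a basis of $\g$.
\end{lemma}
\begin{proof}
The common zero set of the $d_j$ has codimension $2$. Let $X$ be a matrix with $d_j(X)\neq0$, let $X_j$ be its $j$th column, and let $A$ be the matrix formed by the other columns. Write $A=A'\operatorname{diag}(\det A,1,\dots,1)$. The map $X\mapsto(A',\det A,A^{-1}X_j)$ gives a $G$-isomorphism
\[
V_j\cong(\SL_n\times W)\times\Cb^*\times\Cb^n,
\]
where $G$ acts trivially on the last two factors. The quotient $(\SL_n\times W)/G$ is a vector bundle over the smooth quasi-affine variety $G\backslash\SL_n$, so it is smooth and quasi-affine. We thus get a principal $G$-bundle $\pi_j:V_j\to Y_j$ over a smooth quasi-affine variety of dimension $\dim V-\dim G\geq n+1$. Since $\pi_j$ is a submersion, (a) and (b) hold.

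The regular functions on $Y_j$ separate points and tangent vectors, and they are quotients of invariants by powers of $d_j$. Hence the invariants separate the orbits in $\bigcup V_j$, and on this set every $\delta\in T_G$ is tangent to the orbits. If $\xi_1,\dots,\xi_d$ is a basis of $\g$, we get $\delta=\sum a_i\xi_i$ for unique functions $a_i$ that are holomorphic near $0$ outside a set of codimension $2$. Therefore $a_i\in\Oc_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are trivial, and $(2)\Rightarrow(1)$ follows from Proposition~\ref{algebraic} and Lemma~\ref{cancel}.

$(1)\Rightarrow(4)$: Let $\g=\Lie G$, where $G$ is closed in $\GL_m$, and let $V$ be as above with $W=0$, so that $\dim V=(m+2)(m+3)$. By Lemma~\ref{matrices} and Proposition~\ref{invariants} there exists an admissible map $p:V\to\Cb^c$, $c=\dim V-\dim\g$, such that $T_p=\Oc_V\otimes\g$. In particular, $T_p\subset\mf T_V$ and $T_p/\mf T_p\cong\g$.

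Let $\Delta$ be a discriminant of $p$, and let $M$ be given by Proposition~\ref{lift} for $N=2$. By Proposition~\ref{base}, (1), there exists an algebraic free divisor $B\supset\Delta$ with $T(B)\subset\mf^MT_c$ and $\g(B)\cong\Cb^c$. Proposition~\ref{lift} now shows that $D=p^{-1}(B)$ is free and
\[
\g(D)\cong\g\oplus\Cb^c .
\]
All larger values of $k$ are obtained from \eqref{stab}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The divisor $D$ is defined by a $G$-invariant polynomial, and the Lie algebra of linear parts of $T(D)$ is exactly $\g$. The proof works for any $W$ and any $N$. Thus any given $G$-module can be made a direct summand of $\mf/\mf^2$, and the remaining basis elements of $T(D)$ can be made to vanish to any given order.
\item Let $f$ be a reduced equation of $D$ and $A=\Oc_V/(f)$. Cramer's rule gives $fT_V\subset\mf T(D)$, so $\g(D)$ is also the fibre of the module $T(D)/fT_V$ of derivations of the ring $A$.
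\end{enumerate}
\end{remark}

\begin{example}
Let $\g_\lambda$, $\lambda\in\Cb^*$, have the basis $h,x,y$, where $[h,x]=x$, $[h,y]=\lambda y$ and $[x,y]=0$. If $\g_\lambda$ is algebraic, then its image $\Cb\operatorname{diag}(1,\lambda)$ in the endomorphisms of $[\g_\lambda,\g_\lambda]$ is the Lie algebra of a torus, so $\lambda\in\Qb$. Conversely, for rational $\lambda$ it is the Lie algebra of a group $\Cb^*\ltimes\Cb^2$. Hence $\g_\lambda\oplus\Cb^k$ is a fibre Lie algebra for some $k$ if and only if $\lambda$ is rational.
\end{example}

\subsection{Automorphism groups}

\begin{theorem}\label{aut}
For every complex linear algebraic group $G$ there exists a hypersurface $X$ in a projective space $\Pb^l$ such that the cone over $X$ is a free divisor and
\[
\{\gamma\in\PGL_{l+1}\mid\gamma X=X\}\cong G .
\]
\end{theorem}

Let $V$ be as above, where now $W=\Cb$ is the trivial module, with coordinate $x$.

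\begin{lemma}\label{marking}
There exist homogeneous invariants $h_1,\dots,h_s$ of positive degree, not divisible by $x$ and including the minors $d_j$, with the following property. If $\gamma\in\GL(V)$ satisfies $\gamma^*x=x$ and $\gamma^*h_j\in\Cb h_j$ for all $j$, then $\gamma\in G$.
\end{lemma}
\begin{proof}
Assume first that $\gamma$ fixes all invariants. By Lemma~\ref{matrices} and its proof, $\gamma v=g(v)v$ for a unique morphism $g:\bigcup V_j\to G$. As $G$ is affine, $g$ extends to $V$. It is invariant under scaling, hence constant, so $\gamma\in G$.

By noetherianity, $G$ is therefore the common stabiliser of $x$ and finitely many homogeneous invariants $h$. We can take these to be of positive degree and prime to $x$, and include the minors. For each such $h$, of degree $e$, add $h+x^e$ to the list. If $\gamma^*$ fixes $x$ and preserves the lines spanned by $h$ and $h+x^e$, then it fixes $h$.
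\end{proof}

We will mark the invariants $h_j$ by new components of the divisor. The way of adding variables and components below is in the spirit of \cite{bc,bp}.

\begin{proof}[Proof of Theorem \ref{aut}]
Let $p:V\to\Cb^c$ be given by Lemma~\ref{matrices} and Proposition~\ref{invariants}. Select a discriminant of $p$ that contains the image of $\{xh_1\cdots h_s=0\}$. Proposition~\ref{base}, (2), and Proposition~\ref{lift}, (1), then give a $G$-stable conical free divisor $D\supset\{xh_1\cdots h_s=0\}$. Let $f$ be its reduced homogeneous equation and $\rho$ the number of irreducible factors of $f$.

Select finite sets $A_1,\dots,A_s\subset\Cb^*$ with $|A_1|\geq\rho+s+5$ and $|A_{j+1}|\geq|A_j|+2$. We take them general, so that neither $A_j$ nor $A_j\cup\{\infty\}$ is preserved by a non-trivial automorphism of $\Pb^1$. Put $e_j=\deg h_j$, introduce new variables $z_1,\dots,z_s$, and define
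\[
P_j=\prod_{a\in A_j}(z_jx^{e_j-1}-ah_j),\qquad F=fP_1\cdots P_s .
\]
The displayed factors of the $P_j$ are irreducible and distinct, so $F$ is a reduced homogeneous polynomial on $V\oplus\Cb^s$. Let $X$ be the projective hypersurface $\{F=0\}$.

For $\delta\in T(D)$ the derivation
\[
\delta'=\delta+\sum_j\Big(\frac{\delta(h_j)}{h_j}-(e_j-1)\frac{\delta(x)}{x}\Big)z_j\partial_{z_j}
\]
is holomorphic, and it multiplies each factor of $P_j$ by $\delta(h_j)/h_j$. Let $\delta$ run through a basis of $T(D)$. The $\delta'$ and the $P_j\partial_{z_j}$ are tangent to $\{F=0\}$, and their determinant is a unit times $F$. Hence the cone over $X$ is free.

The group $G$ acts on $V\oplus\Cb^s$, trivially on the second summand, and preserves $X$. It acts faithfully on the projective space, since it fixes $x$. Conversely, let $\gamma\in\GL(V\oplus\Cb^s)$ preserve $X$. Then $\gamma^*$ permutes the irreducible factors of $F$, up to scalars. Consider the pencils
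\[
L_j=\Cb z_jx^{e_j-1}+\Cb h_j .
\]
The irreducible factors of $F$ in $L_j$ correspond to the points of $A_j$, or to those of $A_j\cup\{\infty\}$ if $h_j$ is irreducible. Since $|A_j|>\rho+s$, two factors of $P_j$ are mapped to factors of one and the same $P_i$, so $\gamma^*L_j=L_i$. Counting the factors of $F$ in these pencils gives $i=j$. By the choice of $A_j$, the map $\gamma^*$ is then a scalar on $L_j$.

Apply this to an index with $e_j\geq2$. We find that $\gamma^*x$ is proportional to $x$ or to $z_j$. The second case is excluded, as $x$ divides $F$ and $z_j$ does not. After rescaling $\gamma$ we therefore have
\[
\gamma^*x=x,\qquad\gamma^*z_j=\lambda_jz_j,\qquad\gamma^*h_j=\lambda_jh_j,\qquad j=1,\dots,s,
\]
for certain scalars $\lambda_j$. Thus $\gamma$ preserves $V=\{z=0\}$. By Lemma~\ref{marking} its restriction to $V$ belongs to $G$, so all $\lambda_j=1$.

After composing with an element of $G$ we get $\gamma(v,z)=(v+\mu(z),z)$ for a linear map $\mu:\Cb^s\to V$. Translation by $\mu(z)$ preserves $x$ and all the minors. If $C$ is a square matrix with $\det(Y+C)=\det Y$ for all $Y$, then $\operatorname{tr}(\operatorname{adj}(Y)C)=0$ for all $Y$, so $C=0$. Therefore $\mu=0$.
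\end{proof}

\section{Reductive fibre Lie algebras}\label{sec-red}
In this section $\sfr\neq0$ is a semi-simple Lie algebra and $S$ is the corresponding simply connected group. Let $V$ be an $S$-module. Since $S$ is connected and has no non-trivial characters, each component of an $S$-stable hypersurface in $V$ is defined by an invariant. For the same reason every rational invariant is a quotient of polynomial invariants, so $\dim V\git S$ is the codimension of a general orbit.

We use the following result of Granger and Schulze \cite[\S2]{gs-initial}: a Levi factor of $\g(D)$ lifts to a Lie subalgebra of the completion $\hat T(D)$, and in suitable formal coordinates this subalgebra consists of linear derivations.

\begin{theorem}\label{reductive}
The following are equivalent for an integer $k\geq0$:
\begin{enumerate}
\item $\sfr\oplus\Cb^k$ is the fibre Lie algebra of a free divisor.
\item There exists an $\sfr$-module $V$ of dimension $\dim\sfr+k$ in which the vectors with non-zero stabiliser form a set of codimension at least $2$.
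\end{enumerate}
\end{theorem}

\begin{remark}
It is proved in \cite[\S3]{gs-initial} that reductive free divisors are linear. There ``reductive'' includes the condition that the centre of $\g(D)$ acts faithfully and semi-simply on $\mf/\mf^2$. In the divisors constructed below for $k\geq2$ the centre acts trivially.
\end{remark}

\begin{lemma}\label{luna}
If $\dim V\git S\geq2$, then the image of $S$ in $\GL(V)$ satisfies the assumptions of Proposition~\ref{invariants}.
\end{lemma}
\begin{proof}
Let $\pi:V\to Y=V\git S$ be the quotient map. Stratify $Y$ by the conjugacy class of the stabiliser of the closed orbit in the fibre \cite{luna}. Let $Z$ be the closure of the union of $\pi(0)$ and the strata of codimension $\geq2$. It is a cone of codimension $\geq2$. Let $h_1,\dots,h_r$ be non-zero homogeneous generators of its ideal, put $Y_j=\{h_j\neq0\}\subset Y$, and let $\pi_j$ be the restriction of $\pi$.

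An $S$-stable hypersurface in $V$ is the zero set of an invariant, and since $\pi$ is surjective its image is a hypersurface in $Y$. This proves (a), and shows that $\pi^{-1}(Z)$ has codimension $\geq2$.

Let $y\in Y\setminus Z$. Let $H$ be the stabiliser of a point in the closed orbit over $y$, and decompose the slice representation at this point as $U=U^H\oplus U'$. By the slice theorem \cite{luna}, over a complex neighbourhood of $y$ the map $\pi$ is isomorphic to
\[
S\times^HU\to U^H\times U'\git H
\]
over a neighbourhood of the origin, and the stratum of $y$ corresponds to $U^H\times\{0\}$. Hence $U'\git H$ is a normal cone of dimension $\leq1$. It is thus a point or a line, and $Y$ is smooth at $y$.

If it is a point, then $\pi$ is a submersion over this neighbourhood. If it is a line, its coordinate $t$ is a homogeneous invariant on $U'$ of degree $m\geq2$, and the set of critical values is $\{t=0\}$. The constant vector fields on $U^H$ and the Euler derivation of $U'$ are $H$-invariant, so they define vector fields on $S\times^HU$. These lift the constant vector fields on $U^H$ and $mt\partial_t$, which generate the vector fields tangent to $\{t=0\}$. This proves (b).
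\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
Put $d=\dim\sfr$ and $n=d+k$.

$(1)\Rightarrow(2)$: The free divisor $D$ lies in $\Cb^n$. In suitable formal coordinates $\hat T(D)$ has a basis $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_k$, where the $\xi_i$ are the linear derivations given by a representation $V$ of $\sfr$. The determinant $f$ of this basis is reduced in $\hat\Oc_n$, since reduced analytic algebras have reduced completions.

Assume that $V$ does not satisfy (2). Then the $d\times d$-minors of $(\xi_i(x_j))$, which are not all zero, have a common irreducible factor $h$. It is homogeneous and invariant. It is also prime in $\hat\Oc_n$, since the associated graded ring of $\hat\Oc_n/(h)$ is a domain. As $h$ divides $f$, we have $\eta_j(h)=a_jh$ for some $a_j\in\hat\Oc_n$.

We can assume that $\partial_{x_1}(h)\neq0$, so that $h$ does not divide $\partial_{x_1}(h)$. In the matrix of the basis, replace the column of values on $x_1$ by the column of values on $h$. This multiplies the determinant by $\partial_{x_1}(h)$. The new column is $h\,(0,\dots,0,a_1,\dots,a_k)^t$, so
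\[
\partial_{x_1}(h)\,f=h\det\begin{pmatrix}0&\xi_i(x_2)&\cdots&\xi_i(x_n)\\a_j&\eta_j(x_2)&\cdots&\eta_j(x_n)\end{pmatrix}.
\]
Laplace expansion along the first $d$ rows shows that $h$ divides the last determinant. Hence $h^2$ divides $f$, which is a contradiction.

$(2)\Rightarrow(1)$: Let $\xi_1,\dots,\xi_d$ be the linear derivations on $V$ given by a basis of $\sfr$. We have $\dim V\git S=k$. The case $k=0$ does not occur, since $\det(\xi_i(x_j))$ would then vanish on a hypersurface.

Let $k=1$. A non-zero homogeneous invariant $h$ of minimal positive degree is irreducible. Contracting a constant volume form with $\xi_1,\dots,\xi_d$ gives an invariant $1$-form $\omega$, whose coefficients have no common factor by (2). As $dh$ vanishes on the $\xi_i$, we get $dh=a\omega$, where $a$ is an invariant polynomial of smaller degree than $h$. Thus $a$ is a non-zero constant, and $\omega(E)$ is a non-zero multiple of $h$. By Saito's criterion, $\xi_1,\dots,\xi_d,E$ is a basis of $T(D)$ for $D=\{h=0\}$, so $\g(D)\cong\sfr\oplus\Cb$.

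Let $k\geq2$. A derivation in $T_S$ is tangent to the general orbits. Hence it is a section of the subbundle spanned by the $\xi_i$ on the open set where these are independent. The complement of this set has codimension $\geq2$, so $T_S=\Oc_V\otimes\sfr$. By Lemma~\ref{luna} and Proposition~\ref{invariants} there exists an admissible map $p:V\to\Cb^k$ with $T_p=T_S$. Propositions~\ref{base} and~\ref{lift} now give a free divisor $D\subset V$ with $\g(D)\cong\sfr\oplus\Cb^k$.
\end{proof}

For hypersurfaces that need not be free we have the following bounds.

\begin{proposition}\label{bounds}
\begin{enumerate}
\item If $\sfr\oplus\Cb^k$ is the fibre Lie algebra of a hypersurface, then there exists a faithful $\sfr$-module $V$ with $1\leq\dim V\git S\leq k$. In particular, $\sfr$ is not the fibre Lie algebra of a hypersurface.
\item If $k\geq\rank\sfr$, then $\sfr\oplus\Cb^k$ is the fibre Lie algebra of a hypersurface.
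\end{enumerate}
\end{proposition}
\begin{proof}
(1): In suitable formal coordinates, $\hat T(D)$ is generated by the linear derivations of a faithful representation $V$ of $\sfr$, together with $k$ further elements. It has rank $\dim V$, while the submodule generated by $\sfr$ has rank $\dim V-\dim V\git S$. Hence $\dim V\git S\leq k$. The initial form of an equation of $D$ spans an $\sfr$-stable line, so it is a non-constant invariant.

(2): By \eqref{stab} we can assume that $k=\rank\sfr$. If $k=1$, take the quadric cone in $\Cb^3$, whose tangential derivations are generated by $E$ and the infinitesimal rotations. If $k\geq2$, let $V$ be the adjoint representation, so that $\dim V\git S=k$. By Dixmier's theorem \cite[Th.~2.1]{dixmier}, the module of polynomial derivations that kill the invariants is generated by $\sfr$. Hence $T_S=\Oc_V\sfr$ by flatness, and $T_S/\mf T_S\cong\sfr$. Now apply Lemma~\ref{luna} and Propositions~\ref{invariants}, \ref{base} and~\ref{lift}.
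\end{proof}

\begin{example}\label{e8}
The Lie algebra $\ef_8^{\oplus r}\oplus\Cb^k$ is the fibre Lie algebra of a hypersurface if and only if $k\geq8r$. Thus no fixed $k$ works for all $\g$ in Theorem~\ref{main}.

By Proposition~\ref{bounds} it suffices to see that $\dim V\git S\geq8r$ for every faithful module $V$. Recall that the only non-trivial simple $\ef_8$-module of dimension $<3875$ is the adjoint one, of dimension $248$. This settles the case $r=1$. In general, call a simple summand of $V$ mixed if $j\geq2$ of the $r$ factors act non-trivially on it. Its dimension is then at least $248^j\geq256j$. Suppose that exactly $r'$ factors act on mixed summands. The sum of all simple summands on which one of these factors acts has dimension $\geq256r'$, and the other factors act trivially on it. It therefore contributes at least $8r'$ to $\dim V\git S$. Each of the other factors acts on summands of its own, and these contribute at least $8$.
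\end{example}

\begin{example}
The Lie algebra $\ef_8\oplus\Cb^k$ is the fibre Lie algebra of a free divisor if and only if $k\geq248$. A module of dimension $<496$ has at most one non-trivial simple summand, which is the adjoint one, so all its stabilisers are non-zero. It remains to see that $\ef_8\oplus\ef_8$ satisfies Theorem~\ref{reductive}, (2).

Each fibre of the adjoint quotient is a finite union of orbits. Hence the elements $z$ whose orbit has dimension $o$ form a set of dimension $\leq o+8$, and $o\geq58$ when $z\neq0$. The pairs that commute with some $z\neq0$ therefore form a set of dimension at most
\[
\max_{o\geq58}\ \big(o+8+2(248-o)\big)=446 .
\]
\end{example}

\begin{remark}
Let $V$ be as in Theorem~\ref{reductive}, (2), and let $D\subset V$ be the divisor constructed in the proof. The centre of $\g(D)$ acts by scalars on each $\mf^i/\mf^{i+1}$. Hence the Hilbert series of the $T(D)$-module $\Oc_V$, in the sense of \cite{kt}, is
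\[
\sum_{i\geq0}\ell_{T(D)}(\mf^i/\mf^{i+1})\,t^i=\sum_{i\geq0}\dim\big(\Cb[V]_i^{\mathfrak n}\big)\,t^i,
\]
where $\ell$ denotes length and $\mathfrak n$ is the nilradical of a Borel subalgebra of $\sfr$. Thus, for every such $V$, the Hilbert series of the algebra of covariants is the Hilbert series of a free divisor.
\end{remark}

The obstructions in this section all come from a Levi factor, and we know of no corresponding obstruction for solvable Lie algebras.

\begin{question}
Is every non-zero solvable algebraic Lie algebra itself, without an added summand, the fibre Lie algebra of a hypersurface?
\end{question}

\end{document}
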